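\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\Ese}[2]{\mathcal{S}\left(#1\mid #2\right)}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Irr}{Irr}

\title[Rational group algebras of metacyclic groups]{A short solution of the isomorphism problem for rational group algebras of finite metacyclic groups}
\author{Claude}
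\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Bl\'azquez and del R\'io that two finite metacyclic groups are isomorphic whenever their rational group algebras are. No classification of metacyclic groups is used. The proof shows that the degrees and fields of values of the irreducible characters suffice, except for telling dihedral from quaternion Sylow $2$-subgroups.
\end{abstract}

\maketitle

\section{Introduction}

One way to ask how much a group algebra remembers about its group is the following.

\begin{quote}
\textbf{Isomorphism Problem}: Fix a commutative ring $R$. Must two finite groups be isomorphic whenever their group algebras over $R$ are isomorphic $R$-algebras?
\end{quote}

Over $\Z$ the answer is positive for abelian groups \cite{Higman} and for metabelian groups \cite{Whitcomb}, and negative in general \cite{Hertweck}. Over $\Q$ it is still positive for abelian groups \cite{PerlisWalker}, but Dade found non-isomorphic metabelian groups which no field of coefficients can distinguish \cite{Dade}. The intermediate class of metacyclic groups was settled by Garc\'ia-Bl\'azquez and del R\'io \cite{GR}.

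\begin{maintheorem}\label{Main}
Two finite metacyclic groups $G$ and $H$ with $\Q G\cong \Q H$ are isomorphic.
\end{maintheorem}

Their proof rests on two earlier papers, one classifying metacyclic groups by invariants \cite{GRClass} and one treating the nilpotent case \cite{GRNilp}. It then recovers the invariants one at a time, by describing and counting Wedderburn components through strong Shoda pairs. We know of no other proof of the full statement. For ordinary metacyclic $p$-groups, Choudhary and Prajapati \cite{CP} deduce it from King's classification \cite{King} and a formula for the Wedderburn decomposition.

The purpose of this paper is to prove Theorem~\ref{Main} directly, using only basic character theory and cyclotomic Galois theory. Let $\LL(G)$ be the list, with multiplicities, of the pairs $(\chi(1),\Q(\chi))$ for $\chi\in\Irr(G)$. We obtain Theorem~\ref{Main} from the following result.

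\begin{maintheorem}\label{MainChar}
Let $G$ and $H$ be finite metacyclic groups with $\LL(G)=\LL(H)$. Then $G\cong H$, unless one of them has non-abelian dihedral Sylow $2$-subgroups and the other has generalized quaternion Sylow $2$-subgroups.
\end{maintheorem}

The groups $D_8$ and $Q_8$ show that an exception is needed. Theorem~\ref{MainChar} applies in particular to groups with the same character table. That question was studied by Humphries and Skabelund \cite{HS}, who treated split metacyclic groups and metacyclic groups of odd order with at most two prime divisors.

The main new step is in Section~\ref{SectionAction}. There the proportion of certain characters fixed by a Galois automorphism turns out to be the inverse of the order of a subgroup with two explicit generators. Comparing these orders for $G$ and $H$ produces generators of the two groups satisfying the same relations, so no normal form for $G$ is required.

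Several ingredients come from earlier work, although we prove them here. The description of the characters in Lemma~\ref{Characters} is classical (see \cite{Basmaji}). The decomposition in Lemma~\ref{Decomposition} and the changes of generators $b\mapsto ba$ and $a\mapsto ab^{n/2}$ appear in \cite[Section~3]{GRClass}. The fields used in Section~\ref{SectionR} were singled out in \cite[Section~4]{GR}. Finding the Sylow subgroups first is also the plan of \cite{GRNilp,GR}, and the two cases in Section~\ref{SectionK} are a variant of King's division into ordinary and exceptional groups.

Section~\ref{SectionNotation} fixes the notation and writes $G$ as $N\rtimes K$, with $N$ cyclic and $K$ nilpotent. Section~\ref{SectionSketch} reduces Theorem~\ref{Main} to Theorem~\ref{MainChar} and outlines the proof of the latter, which occupies Sections~\ref{SectionR}, \ref{SectionK} and \ref{SectionAction}.

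\section{Notation and preliminaries}\label{SectionNotation}

\subsection{Number theory}

For a prime $p$, we write $x_p$ for the $p$-part of $x$, whether $x$ is a non-zero integer or a group element of finite order. Let $\U_m$ be the unit group of $\Z/m\Z$. If $\gcd(t,m)=1$, then $\GEN{t}_m$ is the subgroup of $\U_m$ generated by $t$, and $o_m(t)$ is its order. We put $\Q_m=\Q(\zeta_m)$, with $\zeta_m$ a primitive $m$-th root of unity, and identify its Galois group with $\U_m$. The fixed field of $\GEN{t}_m$ is denoted $\Q_m^t$.

Let $\Ese{t}{j}=1+t+\dots+t^{j-1}$. We use two standard facts, in which $m$ is a power of $p$, $t>1$ and $t\equiv 1 \pmod p$.
\begin{itemize}
\item[(N1)] If $p$ is odd or $t\equiv 1\pmod 4$, then $\Ese{t}{j}_p=j_p$ for all $j\ge 1$, and $\GEN{t}_m$ consists of the units congruent to $1$ modulo $\gcd(t-1,m)$.
\item[(N2)] If $p=2$ and $t\equiv -1\pmod 4$, then $(t^j-1)_2=(t+1)_2\,j_2$ for all even $j\ge 2$.
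\end{itemize}

\subsection{The finite metacyclic groups}

All groups are finite, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. A \emph{metacyclic pair} of $G$ is a pair $(a,b)$ of generators with $\GEN{a}$ normal in $G$. Its \emph{parameters} are
$$m=|a|,\qquad n=[G:\GEN{a}],\qquad s=[G:\GEN{b}],\qquad t \text{ with } a^b=a^t,$$
where we take $t>1$ and coprime to $|G|$. Choosing the generator of $\GEN{a}$ suitably, we have
$$G=\GEN{a,b\mid a^m=1,\ b^n=a^s,\ a^b=a^t},\qquad s\mid m\mid s(t-1),\qquad o_m(t)\mid n.$$
Changing the generator of $\GEN{b}$ replaces $t$ by an arbitrary generator of $\GEN{t}_m$. Hence $m$, $n$, $s$ and $\GEN{t}_m$ determine $G$ up to isomorphism. For $d\mid n$ we put $G(d)=\GEN{a,b^d}$. This subgroup has index $d$, and $G(d)'=\langle a^{t^d-1}\rangle$. Moreover,
\begin{equation}\label{Power}
(b^ja^i)^e=b^{je}a^{i\Ese{t^j}{e}}.
\end{equation}
In particular, passing from $(a,b)$ to $(a,ba^i)$ keeps $m$, $n$ and $t$, and turns $s$ into $\gcd(s+i\Ese{t}{n},m)$.

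\begin{lemma}\label{SameParameters}
Suppose that two isomorphic groups have metacyclic pairs $(a,b)$ and $(\tilde a,\tilde b)$ with the same $m$, $n$ and $t$. Then some isomorphism maps $\GEN{a}$ onto $\GEN{\tilde a}$ and $b\GEN{a}$ onto $\tilde b\GEN{\tilde a}$.
\end{lemma}

\begin{proof}
We may take $b$ and $\tilde b$ of least order in their cosets. Let $e=|\tilde b|$, a multiple of $n$. By \eqref{Power}, the number of solutions of $g^e=1$ in $b^j\GEN{a}$ is either $0$ or $\gcd(\Ese{t^j}{e},m)$. The same holds for $\tilde b^j\GEN{\tilde a}$, where the number is never $0$ because $\tilde b^j$ is a solution. The two groups have equally many solutions, so every coset $b^j\GEN{a}$ contains one. Hence $|b|\le|\tilde b|$, and equality holds by symmetry. Thus the two pairs also have the same $s$, and they give the same presentation after changing the generators of $\GEN{a}$ and $\GEN{\tilde a}$.
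\end{proof}

Let $\nu$ be the greatest divisor of $m$ coprime to $t-1$. It is odd, since $t$ is odd when $m$ is even. Write $\GEN{a}=N\times\GEN{a_0}$, where $|N|=\nu$ and $a\in Na_0$, and put $K=\GEN{a_0,b}$.

\begin{lemma}\label{Decomposition}
We have $b^n\in\GEN{a_0}$, $G=N\rtimes K$ and $G'=N\times K'$. The group $K$ is nilpotent, and its Sylow $p$-subgroup $K_p$ is $\GEN{b_p}$ if $p\mid\nu$, and $\GEN{a_p,b_p}$ otherwise.
\end{lemma}

\begin{proof}
As $b$ centralizes no non-trivial element of $N$, we get $b^n\in\GEN{a_0}$. So $K\cap\GEN{a}=\GEN{a_0}$ and $G=N\rtimes K$. Also $G'=\GEN{a^{t-1}}=N\times\GEN{a_0^{t-1}}=N\times K'$. Every prime divisor of $|a_0|$ divides $t-1$, so the lower central series of $K$, with terms $\langle a_0^{(t-1)^i}\rangle$, reaches $1$. Therefore $K$ is nilpotent and $K_p=\GEN{(a_0)_p,b_p}$.
\end{proof}

\subsection{Characters and rational group algebras}

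\begin{lemma}\label{Characters}
Let $(a,b)$ be a metacyclic pair of $G$, let $\lambda\in\Irr(\GEN{a})$ have order $e$, and let $d=o_e(t)$. For each $\beta\in\C$ with $\beta^{n/d}=\lambda(b^n)$, there is a linear character $\mu$ of $G(d)$ extending $\lambda$ with $\mu(b^d)=\beta$. The induced character $\chi=\mu^G$ is irreducible, and
$$\chi(1)=d,\qquad \Q(\chi)=\Q_e^t(\beta).$$
Every irreducible character of $G$ arises in this way.
\end{lemma}

\begin{proof}
The stabilizer of $\lambda$ is $G(d)$, and $G(d)'\subseteq\ker\lambda$. So the irreducible characters of $G(d)$ over $\lambda$ are its linear extensions, and these are parametrized by $\beta$. By the Clifford correspondence \cite[Theorem~6.11]{Isaacs}, they induce to the irreducible characters of $G$ over $\lambda$. A Galois automorphism fixes $\chi$ if and only if it maps $\mu$ to a $G$-conjugate of $\mu$. The conjugates take the values $\lambda(a)^{t^j}$ at $a$ and $\beta$ at $b^d$, which gives the formula for $\Q(\chi)$.
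\end{proof}

\begin{lemma}\label{Algebra}
If $\Q G\cong\Q H$, then $\LL(G)=\LL(H)$, and $G$ and $H$ have the same number of involutions.
\end{lemma}

\begin{proof}
A Wedderburn component of $\Q G$ with center $F$ and dimension $d^2$ over $F$ corresponds to $[F:\Q]$ irreducible characters. They have degree $d$, and their field of values is the unique subfield of $\C$ isomorphic to the abelian number field $F$. This proves the first statement.

By the Frobenius--Schur formula, $g^2=1$ has $\sum_\chi \varepsilon_\chi\chi(1)$ solutions in $G$. Here $\varepsilon_\chi$ is $1$, $0$ or $-1$ according as the component of $\R G$ belonging to $\chi$ is a matrix ring over $\R$, $\C$ or the quaternions (see \cite[Corollary~4.6]{Isaacs} and \cite[\S13.2]{Serre}). This sum depends only on $\R G=\R\otimes_\Q\Q G$.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{Main}}\label{SectionSketch}

We first check that Theorem~\ref{MainChar} implies Theorem~\ref{Main}. Suppose that a Sylow $2$-subgroup $P$ of a metacyclic group $G$ is generalized quaternion. Its involution lies in $P'\subseteq\GEN{a}$, so it is central in $G$ and is the only involution of $G$. A group containing a non-abelian dihedral subgroup has several involutions. Hence, by Lemma~\ref{Algebra}, the exception in Theorem~\ref{MainChar} cannot occur when $\Q G\cong\Q H$.

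From now on $G$ and $H$ are metacyclic groups with $\LL(G)=\LL(H)$, and we assume that this exception does not occur. We fix a metacyclic pair in each group and mark the objects attached to $H$ with a tilde. Thus $G=N\rtimes K$ and $H=\wt N\rtimes\wt K$. We say that a datum is \emph{determined} if it is the same for $G$ and $H$. We show in turn that the following are determined: the order of $N$ (below), the image of $K$ in the automorphism group of $N$ (Section~\ref{SectionR}), the group $K$ (Section~\ref{SectionK}), and the action of $K$ on $N$ (Section~\ref{SectionAction}).

\begin{proposition}\label{Basic}
The numbers $\nu$ and $|K|$ and the isomorphism type of $K/K'$ are determined.
\end{proposition}

\begin{proof}
The order $|G|=\sum_\chi\chi(1)^2$ is determined. For even $j$, the number of linear characters with values in $\Q_j$ is the number of solutions of $g^j=1$ in $G/G'$. These numbers determine the abelian group $G/G'\cong K/K'$, and hence $|G'|=\nu|K'|$.

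If $p\mid\nu$, then $K_p/K_p'$ is cyclic. If $p$ divides $|K'|$, then $K_p$ is non-abelian, so $K_p/K_p'$ is not cyclic. Therefore $\nu$ is the product of the $|G'|_p$ over the primes $p$ for which the Sylow $p$-subgroup of $G/G'$ is cyclic.
\end{proof}

\section{$\LL(G)$ determines $\GEN{t}_\nu$}\label{SectionR}

\begin{proposition}\label{RDetermined}
Among the fields $\Q(\chi)\subseteq\Q_\nu$, $\chi\in\Irr(G)$, whose only roots of unity are $\pm1$, there is a largest one, namely $\Q_\nu^t$. Consequently $\GEN{t}_\nu=\GEN{\tilde t}_\nu$.
\end{proposition}

\begin{proof}
In Lemma~\ref{Characters}, take $\lambda$ with kernel $\GEN{a_0}$ and $\beta=1$. Then $\Q(\chi)=\Q_\nu^t$. The only roots of unity in this field are $\pm1$, because $\gcd(t-1,\nu)=1$.

Conversely, suppose that $\Q(\chi)=\Q_e^t(\beta)$ has the two properties. Then $\beta=\pm1$. So $\Q(\chi)=\Q_e^t$ is fixed by $\zeta_{|G|}\mapsto\zeta_{|G|}^t$, and hence it lies in $\Q_\nu^t$.
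\end{proof}

After changing the generator of $\langle\tilde b\rangle$, we may and do assume that $\tilde t\equiv t\pmod\nu$.

\section{$\LL(G)$ determines $K$}\label{SectionK}

Fix a prime $p\nmid\nu$ and let $P=K_p$, with the metacyclic pair $(a_p,b_p)$. We call $\chi\in\Irr(G)$ a \emph{$p$-character} if $\chi(1)$ is a power of $p$ and $\Q(\chi)\subseteq\Q_{p^j}$ for some $j$. Every irreducible character of the quotient $P$ of $G$ is a $p$-character. There may be others, such as the character of degree $2$ of $S_3$ for $p=2$, but their fields are under control.

\begin{lemma}\label{pCharacters}
Let $\chi$ be a $p$-character of $G$ of degree $d$. Then $\Q(\chi)$ is the field of values of an irreducible character of $P$ of degree $d$, or of a linear character of $P(d)/P'$.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{Characters}, and write $e=e_pe'$, so that $\U_e=\U_{e_p}\times\U_{e'}$. The condition on $\Q(\chi)$ gives $\beta=\pm\beta_p$ and $\Q_e^t\subseteq\Q_{e_p}$. Therefore
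$$\GEN{t}_e=\GEN{t}_{e_p}\times\U_{e'}\qquad\text{and}\qquad \Q(\chi)=\Q_{e_p}^t(\beta_p).$$
The restriction $\mu_0$ of $\mu$ to $P(d)=\langle a_p,b_p^d\rangle$ maps $a_p$ to a root of unity of order $e_p$, and $b_p^d$ to $\beta_p$. As $\GEN{t}_e$ is a cyclic $p$-group, of order $d$, one of its two direct factors is trivial. If $\U_{e'}=1$, then $o_{e_p}(t)=d$, and $\mu_0^P$ is irreducible of degree $d$ with field $\Q(\chi)$. Otherwise $t\equiv1\pmod{e_p}$. Then $\mu_0$ is trivial on $P'=\GEN{a_p^{t-1}}$ and its field is $\Q(\chi)$.
\end{proof}

\begin{proposition}\label{KDetermined}
$K\cong\wt K$.
\end{proposition}

\begin{proof}
We compare $P=K_p$ with $\wt P=\wt K_p$ for each prime $p$. By Proposition~\ref{Basic}, $|P|$, $P/P'$ and $d=|P'|$ are determined. So we may assume that $d>1$, whence $p\nmid\nu$ and $P$ is a Sylow subgroup of $G$. Since we have excluded the pair $D_8$, $Q_8$, we may also assume that $|P|\ne8$.

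In this proof $(a,b)$ denotes the pair $(a_p,b_p)$ of $P$, and $m,n,s,t$ are its parameters. Let $r=\gcd(t-1,m)$. Then $m=rd$ and $d\mid s$. The smaller of the two invariant factors of $P/P'$ is
$$x=\gcd(r,s,n),$$
so $x$ is determined.

Call $P$ \emph{exceptional} if $p=2$, $t\equiv-1\pmod4$ and $m\ge8$. This is equivalent to having $x=2$ and $d\ge4$. Indeed, if $P$ is exceptional then $r=x=2$ and $d=m/2\ge4$. Conversely, if $x=2$ and $d\ge4$, then $m\ge8$. Here $t\equiv1\pmod4$ is impossible, since it would give $4\mid r$ and $d=o_m(t)\mid n$, and hence $4\mid x$. So being exceptional does not depend on the metacyclic pair, and it holds for $P$ if and only if it holds for $\wt P$.

\medskip
\noindent\textbf{Case 1}. Suppose that $P$ is not exceptional.

Either (N1) applies, or $m=4$, $t\equiv-1\pmod4$ and $4\mid n$. In both situations
\begin{equation}\label{Ordinary}
\GEN{t}_m=\{u\in\U_m: u\equiv1 \bmod r\}\qquad\text{and}\qquad\gcd(\Ese{t}{n},m)=\gcd(n,m).
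\end{equation}
In particular $o_m(t)=d$. Replacing $b$ by $ba$ if $s\nmid n$, which does not change $P(d)$, we may assume that $s\mid n$. Then $w=|b^d|=rn/s$ is a multiple of $r$.

We claim that the fields of the $p$-characters of $G$ of degree $d$ generate $\Q_w$. By Lemma~\ref{Characters} and \eqref{Ordinary}, the irreducible characters of $P$ of degree $d$ are induced from the linear characters $\mu$ of the abelian group $P(d)$ which are faithful on $\GEN{a}$. Their fields are $\Q_r(\mu(b^d))\subseteq\Q_w$, with equality if $\mu$ is also faithful on $\GEN{b^d}$. Such a $\mu$ exists, because the dual of $P(d)$ is not the union of two proper subgroups. Finally, the exponent of $P(d)/P'$ divides $w$. So the claim follows from Lemma~\ref{pCharacters}.

As $w>1$ is a power of $p$, the field $\Q_w$ determines $w$. Hence $s=|P|/(dw)$ is determined. Recall that $x=\gcd(r,s)$.

If $x<s$, then $r=x$. So $m=rd$, $n$, $s$ and $\GEN{t}_m$ are all determined, and $P\cong\wt P$.

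If $x=s$, then $P'=\GEN{a^r}\subseteq\GEN{b}$. So $(b,a)$ is a metacyclic pair too, with $m_1=dw$, $n_1=s$, $s_1=n$ and $r_1=w$. Apply \eqref{Ordinary} to this pair. Since $n_1\mid s_1$, it follows from \eqref{Power} that $(ab^i)^s=1$ for some $i$. Thus $P\cong C_{dw}\rtimes C_s$, where $C_s$ acts through the group of units congruent to $1$ modulo $w$. The same is true of $\wt P$.

\medskip
\noindent\textbf{Case 2}. Suppose that $P$ is exceptional.

Then $m=2d$ and $n$ are determined, and $s\in\{m/2,m\}$. Consider the $2$-characters $\chi$ of $G$ such that $\Q(\chi)\ne\Q$ and $\zeta_4\notin\Q(\chi)$. No linear character of a $2$-group has such a field. So, by Lemma~\ref{pCharacters}, the pairs $(\chi(1),\Q(\chi))$ which occur are the same for $G$ as for $P$.

We describe them by applying Lemma~\ref{Characters} to $P$. Since $t\equiv-1\pmod4$ and $\U_e$ is not cyclic for $e\ge8$, the field $\Q_e^t(\beta)$ has the two properties exactly when $\beta=\pm1$ and $e\ge8$. In that case $\chi(1)[\Q(\chi):\Q]=e/2$. Therefore the set $E$ of divisors $e\ge8$ of $m$ for which $\beta=\pm1$ is possible is determined, and so is $\GEN{t}_e$ for each $e\in E$. The condition on $\beta$ is $\beta^{n/o_e(t)}=\lambda(a^s)$. The right-hand side is $-1$ if $e=m=2s$, and $1$ otherwise. Hence $E$ contains every divisor $e\ge 8$ of $m/2$, and
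$$m\in E\quad\text{if and only if}\quad s=m\ \text{ or }\ o_m(t)=n.$$

Assume first that $m\in E$. Then $\GEN{t}_m$ is determined, and it remains to deal with $s$.
\begin{itemize}
\item If $o_m(t)<n$, then $s=m$ in both groups.
\item If $o_m(t)=n$ and $t\not\equiv-1\pmod m$, then $(t^n-1)_2=m$ by (N2), so $\Ese{t}{n}\equiv m/2\pmod m$. Replacing $b$ by $ba$ if necessary, we get $s=m$ in both groups.
\item If $o_m(t)=n$ and $t\equiv-1\pmod m$, then $n=2$. So each of $P$ and $\wt P$ is dihedral or generalized quaternion, and they are of the same kind by our standing assumption.
\end{itemize}

Assume now that $m\notin E$. Then $s=m/2$ and $o_m(t)<n$ in both groups. Moreover $\GEN{t}_{m/2}$ is determined (trivially so if $m=8$). We may thus suppose that the parameters $t$ of $P$ and $\wt P$ agree modulo $m/2$, and it is enough to find a pair of $P$ with parameters $m,n,s,t+m/2$. The element $z=b^{n/2}$ is central and $z^2=a^{m/2}$. Put $a_1=az$. Then $a_1^2=a^{2+m/2}$ generates $P'=\GEN{a^2}$, so $\GEN{a_1}$ is normal of order $m$. As $t+m/2\equiv3\pmod4$, we have
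$$a_1^{t+m/2}=a^{t+m/2}z^3=a^tz=a_1^b.$$
So $(a_1,b)$ is the required pair.
\end{proof}

\section{$\LL(G)$ determines the action of $K$ on $N$}\label{SectionAction}

Let $X$ be any group with a metacyclic pair $(a,b)$, and let $k\mid n$. Let $\theta:X\to\Z/k\Z$ be the homomorphism with $\theta(a)=0$ and $\theta(b)=1$, and let $L=X(k)$ be its kernel. We write $M=L/L'$ additively. It is generated by $\alpha=aL'$ and $\gamma=b^kL'$. For an integer $u$, put
$$I_k(u)=\{y^b-uy: y\in M\}=\GEN{(t-u)\alpha,\ (u-1)\gamma}.$$
This subgroup depends only on $\theta$ and $u$, and not on the pair. Given a second such group $\wt X$, with $k\mid\tilde n$, a \emph{$k$-isomorphism} is an isomorphism $\varphi:X\to\wt X$ with $\tilde\theta\varphi=\theta$.

We will apply this to $K$ with the pair $(a_0,b)$, and read $|I_k(u)|$ from $\LL(G)$.

\begin{example}
Let $G$ and $H$ have parameters $m=63$, $n=3$ and $s=21$, with $t=4$ and $\tilde t=25$. These groups are also considered in \cite[Section~7]{GR}. Here $\nu=7$, $t\equiv\tilde t\pmod 7$ and $K\cong\wt K$. For $k=3$ we have $M\cong\wt M\cong C_9$, $|I_3(4)|=1$ and $|\wt I_3(4)|=3$. Accordingly, each group has $18$ irreducible characters which are non-trivial on the subgroup of order $7$, and $\zeta_{63}\mapsto\zeta_{63}^4$ fixes all of them for $G$ but only a third of them for $H$.
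\end{example}

\begin{lemma}\label{Local}
Let $P$ and $\wt P$ be isomorphic $p$-groups with metacyclic pairs $(a,b)$ and $(\tilde a,\tilde b)$, and let $k$ divide $n$ and $\tilde n$. If $|I_k(u)|=|\wt I_k(u)|$ for every $u\equiv1\pmod p$, then there is a $k$-isomorphism $P\to\wt P$.
\end{lemma}

\begin{proof}
We may assume that $p\mid k$. We are free to change the pairs, provided that $\theta$ and $\tilde\theta$ do not change.

\medskip
\noindent\textbf{Case 1}. Suppose that $P$ is abelian, of exponent $q$.

As $|L|=|\wt L|$ and $I_k(1+p^j)=p^jM$ for $j\ge1$, the groups $L$ and $\wt L$ have the same exponent. One of $b$ and $ba$ has order $q$, so we may assume that $|b|=q$ and $P=\GEN{b}\times\GEN{z}$. Let $h=q/|z|$ and $\delta=\gcd(\theta(z),h,k)$. Replacing $z$ by a suitable $z^ib^{jh}$ with $p\nmid i$, we get $\theta(z)=\delta$. Then $L=\langle b^k,zb^{-\delta}\rangle$ has exponent $q/\delta$. The same construction in $\wt P$ therefore gives the same $\delta$, and $b\mapsto\tilde b$, $z\mapsto\tilde z$ is a $k$-isomorphism.

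\medskip
\noindent\textbf{Case 2}. Suppose that $P$ is not abelian.

By symmetry we may assume that $|\gamma|\le|\tilde\gamma|$. Take $u=t$. The group $I_k(t)$ is generated by $(t-1)\gamma$, while $\wt I_k(t)$ contains $(t-1)\tilde\gamma$, whose order is at least as large. The two groups have the same order, so $(t-1)\tilde\gamma$ generates $\wt I_k(t)$. Hence, for some integer $j$,
$$(\tilde t-t)\tilde\alpha=j(t-1)\tilde\gamma.$$
This says that $\tilde b$ multiplies $\tilde\alpha+j\tilde\gamma$ by $t$. In other words, $a_1=\tilde a\tilde b^{kj}$ satisfies
\begin{equation}\label{Eigenvector}
[a_1,\tilde b]\in a_1^{t-1}\wt L'.
\end{equation}
Now $[a_1,\tilde b]$ is conjugate to $[\tilde a,\tilde b]$, so it generates the cyclic group $\wt P'$. On the other hand $\wt L'=\langle\tilde a^{\tilde t^k-1}\rangle\subseteq(\wt P')^p$, because $p$ divides $\Ese{\tilde t}{k}$. Therefore $a_1^{t-1}$ generates $\wt P'$. It follows that $\GEN{a_1}$ is normal in $\wt P$ and
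$$|a_1|=(t-1)_p\,|\wt P'|=(t-1)_p\,|P'|=m.$$

We replace $(\tilde a,\tilde b)$ by $(a_1,\tilde b)$. Then $\tilde m=m$ and $\tilde n=n$, and \eqref{Eigenvector} says that the new $\tilde t$ is congruent to $t$ modulo $\gcd(\tilde t^k-1,m)$. As $p\mid k$, we can apply (N1) to $\tilde t^k$, and we find $t\equiv\tilde t^{\,1+ki}\pmod m$ for some $i\ge0$. After replacing $\tilde b$ by $\tilde b^{1+ki}$, the two pairs have the same $m$, $n$ and $t$. Neither replacement changes $\tilde\theta$, so Lemma~\ref{SameParameters} provides a $k$-isomorphism.
\end{proof}

We return to $G$ and $H$, recalling that $t\equiv\tilde t\pmod\nu$. Let $f\mid\nu$ and $k=o_f(t)$, which divides both $n$ and $\tilde n$. An element $g\in K$ acts on $N/N^f$ by raising to the power $t^{\theta(g)}$, and likewise in $H$. Hence a $k$-isomorphism $K\to\wt K$ extends to an isomorphism
\begin{equation}\label{Extension}
G/N^f\longrightarrow H/\wt N^f\qquad\text{mapping } N/N^f \text{ onto } \wt N/\wt N^f.
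\end{equation}

\begin{proposition}\label{ActionDetermined}
If $k=o_e(t)$ for some divisor $e$ of $\nu$, then there is a $k$-isomorphism $K\to\wt K$.
\end{proposition}

\begin{proof}
We use induction on $k$. The case $k=1$ is Proposition~\ref{KDetermined}, so let $k>1$.

For $f\mid\nu$, let $\Irr_f(G)$ be the set of irreducible characters of $G$ lying over a character of $N$ of order $f$. These sets partition $\Irr(G)$, and the degrees in $\Irr_f(G)$ are multiples of $o_f(t)$. If $o_f(t)<k$, then the induction hypothesis and \eqref{Extension} give a bijection $\Irr_f(G)\to\Irr_f(H)$ preserving degrees and fields. Remove these sets, and let $Y(G)$ consist of the remaining characters of degree $k$. Since $\LL(G)=\LL(H)$, there is a bijection $Y(G)\to Y(H)$ preserving fields of values.

Let $\Lambda$ be the non-empty set of characters of $N$ whose order $f$ satisfies $o_f(t)=k$. Each of them has stabilizer $G(k)=N\rtimes L$, where $L=K(k)$, and $Y(G)$ consists of the irreducible characters of degree $k$ lying over $\Lambda$. By the Clifford correspondence,
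$$(\lambda,\psi)\mapsto(\lambda\psi)^G$$
is a $k$-to-$1$ map from $\Lambda\times\Irr(M)$ onto $Y(G)$, whose fibers are the $G$-orbits.

Let $u$ be coprime to $|G|$ with $u\equiv t\pmod\nu$, and let $\sigma$ be the automorphism $\zeta_{|G|}\mapsto\zeta_{|G|}^u$. It fixes $(\lambda\psi)^G$ if and only if, for some $j$,
$$(\lambda\psi)(g)^u=(\lambda\psi)(g^{b^j})\qquad\text{for all } g\in G(k).$$
For the elements of $N$ this condition means that $j\equiv1\pmod k$. For the elements of $L$ it then means that $\psi$ is trivial on $I_k(u)$. So the proportion of $Y(G)$ fixed by $\sigma$ is $1/|I_k(u)|$. Whether $\sigma$ fixes a character depends only on its field of values, and we conclude that
\begin{equation}\label{SameOrder}
|I_k(u)|=|\wt I_k(u)|.
\end{equation}

It remains to find a $k_p$-isomorphism $K_p\to\wt K_p$ for each prime $p$, as the product of these is a $k$-isomorphism. If $p\mid\nu$, then $K_p=\GEN{b_p}$ and $\wt K_p=\langle\tilde b_p\rangle$ have the same order, and we take $b_p\mapsto\tilde b_p$. Let $p\nmid\nu$. The Sylow $p$-subgroup of $I_k(u)$ is the group $I_{k_p}(u)$ attached to the pair $(a_p,b_p)$ of $K_p$, and it depends only on $u$ modulo $|G|_p$. By the Chinese Remainder Theorem, $u$ can be chosen in any unit class modulo $|G|_p$. So \eqref{SameOrder} and Proposition~\ref{KDetermined} allow us to apply Lemma~\ref{Local} to $K_p$ and $\wt K_p$.
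\end{proof}

Proposition~\ref{ActionDetermined} with $e=\nu$, together with \eqref{Extension}, gives $G\cong H$. This proves Theorem~\ref{MainChar}, and with it Theorem~\ref{Main}.

\begin{thebibliography}{GBdR23b}

\bibitem[Bas79]{Basmaji}
B.~G. Basmaji, \emph{Complex representations of metacyclic groups}, Amer. Math. Monthly \textbf{86} (1979), no.~1, 47--48.

\bibitem[CP24]{CP}
R.~K. Choudhary and S.~K. Prajapati, \emph{A combinatorial formula for the Wedderburn decomposition of rational group algebras and the rational representations of ordinary metacyclic $p$-groups}, arXiv:2410.20933 (2024).

\bibitem[Dad71]{Dade}
E.~Dade, \emph{Deux groupes finis distincts ayant la m\^eme alg\`ebre de groupe sur tout corps}, Math. Z. \textbf{119} (1971), 345--348.

\bibitem[GBdR23a]{GRClass}
\`A.~Garc\'ia-Bl\'azquez and \'A.~del R\'io, \emph{A classification of metacyclic groups by group invariants}, Bull. Math. Soc. Sci. Math. Roumanie (N.S.) \textbf{66(114)} (2023), no.~2, 209--233.

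\bibitem[GBdR23b]{GR}
\`A.~Garc\'ia-Bl\'azquez and \'A.~del R\'io, \emph{The isomorphism problem for rational group algebras of finite metacyclic groups}, arXiv:2308.00432 (2023).

\bibitem[GBdR24]{GRNilp}
\`A.~Garc\'ia-Bl\'azquez and \'A.~del R\'io, \emph{The isomorphism problem for rational group algebras of finite metacyclic nilpotent groups}, Quaest. Math. \textbf{47} (2024), no.~9, 1863--1885.

\bibitem[Her01]{Hertweck}
M.~Hertweck, \emph{A counterexample to the isomorphism problem for integral group rings}, Ann. of Math. \textbf{154} (2001), 115--138.

\bibitem[Hig40]{Higman}
G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem[HS15]{HS}
S.~P. Humphries and D.~C. Skabelund, \emph{Character tables of metacyclic groups}, Glasgow Math. J. \textbf{57} (2015), 387--400.

\bibitem[Isa76]{Isaacs}
I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

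\bibitem[Kin73]{King}
B.~W. King, \emph{Presentations of metacyclic groups}, Bull. Austral. Math. Soc. \textbf{8} (1973).

\bibitem[PW50]{PerlisWalker}
S.~Perlis and G.~L. Walker, \emph{Abelian group algebras of finite order}, Trans. Amer. Math. Soc. \textbf{68} (1950), 420--426.

\bibitem[Ser77]{Serre}
J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics, vol.~42, Springer-Verlag, New York, 1977.

\bibitem[Whi68]{Whitcomb}
A.~Whitcomb, \emph{The group ring problem}, Ph.D. thesis, University of Chicago, 1968.

\end{thebibliography}

\end{document}
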